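\documentclass[twocolumn,aps,amsmath,amssymb,letterpaper]{revtex4-1}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{braket}

\begin{document}

\title{Arbitrary Correlated Tunneling in a Uniformly Driven Fermi Lattice Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that spatially uniform drives can give fermionic atoms in an optical lattice any uniform, finite-range form of correlated tunneling. The ingredients are a pair of Raman beams, control of the ordinary tunneling amplitude, and a microwave coupling to a third, initially empty level. We prove that these controls reproduce the dynamics of every translation-invariant, finite-range, number-conserving Hamiltonian of two spin states, in any dimension. The waveform does not depend on the initial state or the lattice size, and its duration is nearly linear in the simulated time. No superlattice, local addressing, or control atom is needed, but the third level cannot be omitted. As an application, we find the largest doublon yield obtainable from a spin-polarized gas with random vacancies. The paired fraction can approach one if and only if at most a third of the sites are vacant.
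\end{abstract}
\maketitle

Driving an optical lattice changes the rules by which atoms move, and gives access to models that a static lattice does not provide \cite{Eckardt}. An important example is correlated tunneling, in which the hopping amplitude depends on the surrounding atoms. It underlies Hirsch's model of hole superconductivity \cite{Hirsch} and proposals for density-dependent gauge fields \cite{Bermudez}. Xu \textit{et al.} realized it for fermions by using Raman beams to drive correlated spin-flip tunneling (CSFT) in $^{40}$K \cite{Xu}. They observed doublon creation in a spin-polarized gas and its suppression by vacancies. A stronger resonant drive can make CSFT as fast as bare tunneling \cite{Mamaev}, and multifrequency modulation can tune density-dependent amplitudes and phases \cite{Cardarelli,Gorg}. At leading order, each of these schemes gives a family with a few parameters, in which a hop depends only on the two sites that it connects.

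In this work, we show that uniform drives can produce every finite-range process that respects translation symmetry and atom number. Existing routes to comparable programmability for fermions break translation symmetry, through site-resolved potentials \cite{Kum,Wei} or superlattices \cite{Hu,Calliari}. The closest is that of Calliari \textit{et al.} \cite{Calliari}, who implement arbitrary circuits by moving prepared control atoms with a superlattice, spin-dependent gradients, and a tunable interaction. For strictly uniform control, universality is known for quadratic Hamiltonians, but there are no-go theorems for interacting ones. No finite set of interactions generates all translation-invariant spin Hamiltonians \cite{Kraus}, and nearest-neighbor terms do not generate all fermionic ones \cite{Zimboras}.

Our approach avoids these obstructions by using an empty internal level. An atom that is virtually transferred to this level marks a site, and its collisions probe the atoms nearby. It acts like the pointer atoms of Refs.~\cite{Vollbrecht,Calliari}, but it never has to be prepared or located. The engineered Hamiltonian has to be correct only when the extra level is empty, so the no-go theorems do not apply. Marvian used ancillas in a similar spirit to lift restrictions imposed by an on-site symmetry \cite{Marvian}.

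We consider a single-band Hubbard model on a periodic $d$-dimensional cubic lattice of side $L$. As in Ref.~\cite{Xu}, Raman beams couple $\ket{\uparrow}$ to $\ket{\downarrow}$, and a long-wavelength field couples $\ket{\uparrow}$ to a shelving level $\ket{a}$. The Raman phase advances by $\phi_\mu$ per site along the lattice vector $e_\mu$. We absorb this phase into the $\ket{\downarrow}$ operators and set $\hbar=1$. In the rotating frame, the Hamiltonian at time $\tau$ is
\begin{multline}
H(\tau)=H_U-\sum_\mu\left[t_\mu(\tau)K_\mu+\text{h.c.}\right]\\
+\frac12\sum_x\left[\Omega(\tau)c^\dagger_{x\downarrow}c_{x\uparrow}
+\Omega'(\tau)a^\dagger_xc_{x\uparrow}+\text{h.c.}\right],
\label{eq:H}
\end{multline}
where
\begin{align}
K_\mu&=\sum_x\big(c^\dagger_{x+e_\mu,\uparrow}c_{x\uparrow}
+e^{-i\phi_\mu}c^\dagger_{x+e_\mu,\downarrow}c_{x\downarrow}\nonumber\\
&\qquad\quad+a^\dagger_{x+e_\mu}a_x\big),\\
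H_U&=U\hat D+\sum_xa^\dagger_xa_xV_x .
\end{align}
Here $\hat D=\sum_xn_{x\uparrow}n_{x\downarrow}$ counts doublons, and $V_x=U_\uparrow n_{x\uparrow}+U_\downarrow n_{x\downarrow}$. The interaction energies $U$, $U_\uparrow$, and $U_\downarrow$ are fixed and may be equal.

The controls $\Omega$, $\Omega'$, and $t_\mu$ are complex numbers, with magnitudes limited by any fixed positive bound. Only the time dependence of $t_\mu$ goes beyond the tools used in Ref.~\cite{Xu}. Its magnitude and phase can be set by the lattice depth and by uniform shaking \cite{Lignier,Struck}.

We write $O_x$ for the translate of an operator $O$ by $x$. A Hamiltonian is \emph{uniform} if it equals $\sum_xO_x$ for one fixed operator $O$ that acts on finitely many sites and conserves the atom number. A \emph{target} $H_*$ is any uniform Hamiltonian for $\ket{\uparrow}$ and $\ket{\downarrow}$. The CSFT Hamiltonian is one example. Others contain hops of any fixed length, with or without a spin flip, whose complex amplitude is any function of nearby occupations. Simultaneous hops of several atoms are also included.

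Our main result is the following.

\textit{Suppose that $U$, $U_\uparrow$, and $U_\downarrow$ are not all zero, and that $e^{i\phi_\mu}\neq1$ for every $\mu$. For each target $H_*$ and each $\eta>0$ there are constants $C$ and $L_0$ with this property. For all $T\geq1$ and $0<\epsilon<1$, there is a piecewise-constant waveform of duration at most}
\begin{equation}
C\,T\,(T/\epsilon)^\eta
\label{eq:time}
\end{equation}
\textit{after which}
\begin{equation}
\left|\langle A\rangle_{\rm drive}-\langle e^{iH_*T}Ae^{-iH_*T}\rangle_{\rm initial}\right|\leq\epsilon\,n_A\|A\| .
\label{eq:error}
\end{equation}
\textit{The same waveform works for every $L\geq L_0$, every initial state with $\ket{a}$ empty, and every observable $A$, where $n_A$ is the number of sites on which $A$ acts.}

The geometry of Ref.~\cite{Xu}, with $|\phi_\mu|=\pi/2\sqrt3$, meets the phase condition. Choosing $A=a_x^\dagger a_x$ shows that at most $\epsilon$ atoms per site are left in $\ket{a}$. The growth of Eq.~(\ref{eq:time}) with $T$ is optimal up to the arbitrarily small exponent $\eta$. Indeed, a free-hopping target spreads the edge of a filled region over a distance proportional to $T$, while bounded $t_\mu$ limits the speed of the driven atoms \cite{NSY}.

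The proof has two parts. Let $\mathfrak g$ be the complex Lie algebra generated by $H_U$, the $K_\mu$, the two internal couplings in Eq.~(\ref{eq:H}), and their adjoints. Let $P$ project onto states with no atom in $\ket{a}$. We show here that $\mathfrak g$ contains a Hermitian operator $Z$ with
\begin{equation}
ZP=PZ=H_*P .
\label{eq:Z}
\end{equation}
All such identities hold once $L$ is large compared with the ranges involved, and we drop constants from $H_*$. The Supplemental Material then converts any Hermitian element of $\mathfrak g$ into a waveform that obeys Eqs.~(\ref{eq:time}) and (\ref{eq:error}).

We begin with single-atom processes. The two internal couplings generate all uniform on-site terms given by a traceless $3\times3$ matrix. The hop $K_\mu$ carries the matrix $\mathrm{diag}(1,e^{-i\phi_\mu},1)$. Because of the Raman phase, this is not a multiple of the identity. Since $\mathfrak{sl}_3$ is simple, commutators with on-site terms give hops carrying every traceless matrix. The trace $2+e^{-i\phi_\mu}$ is nonzero, so the identity matrix is obtained as well. Thus $\mathfrak g$ contains the uniform nearest-neighbor hop in each direction between any chosen initial and final levels. Uniform SU(3) rotations preserve $\mathfrak g$ and can permute the three interaction energies, so we may also assume $U_\uparrow\neq0$.

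Next, let $O$ be a finite-range operator on $\ket{\uparrow}$ and $\ket{\downarrow}$ that lowers the atom number by one, and define
\begin{equation}
W(O)=\sum_xa_x^\dagger O_x .
\end{equation}
We call $O$ \emph{accessible} if some $W\in\mathfrak g$ raises the population of $\ket{a}$ by exactly one and satisfies $WP=W(O)P$. Accessible operators form a vector space that contains $c_{0\uparrow}$ and $c_{0\downarrow}$. If $W$ and $W'$ represent $O$ and $O'$, then $W^\dagger P=0$ and $Pa_xa_y^\dagger P=\delta_{xy}P$ give
\begin{equation}
[W^\dagger,W']P=(WP)^\dagger W'P=\sum_xO_x^\dagger O'_x\,P .
\label{eq:return}
\end{equation}
A commutator of uniform operators normally contains cross terms between different translates. They are absent here because the shelved atom must be retrieved from the site where it was placed.

It remains to show that every $O$ is accessible. Let $W$ represent $O$, let $r=\pm e_\mu$, and let $G\in\mathfrak g$ involve only $\ket{\uparrow}$ and $\ket{\downarrow}$. Exactly one atom is in $\ket{a}$ after $WP$ acts, so
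\begin{align}
\Big[\sum_xa^\dagger_{x-r}a_x,W\Big]P&=W(O_r)P,\label{eq:r1}\\
[G,W]P&=W([G,O])P,\label{eq:r2}\\
[H_U,W]P&=W\big(V_0O+U[\hat D,O]\big)P.\label{eq:r3}
\end{align}
By Eq.~(\ref{eq:r1}), all translates of $O$ are accessible. Applying Eq.~(\ref{eq:r3}) to $O_{-x}$ and translating back shows that $V_xO+U[\hat D,O]$ is accessible for every $x$. The second term does not depend on $x$. Subtracting two such operators therefore shows that $(V_x-V_y)O$ is accessible.

Call a finite-range, number-conserving operator $B$ a \emph{multiplier} if $BO$ is accessible whenever $O$ is. Multipliers form an algebra that contains the identity and every $V_x-V_y$. If $B$ is a multiplier, so is $[B,G]$, by Eq.~(\ref{eq:r2}) and the identity $[B,G]O=B[G,O]-[G,BO]$. For $G=\sum_zc^\dagger_{z+r,\uparrow}c_{z\uparrow}$ we have
\begin{equation}
\big[V_x-V_{x-r},[V_{x+r}-V_{x+2r},G]\big]=-U_\uparrow^2\,c^\dagger_{x+r,\uparrow}c_{x\uparrow}.
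\end{equation}
A hop on a single bond is therefore a multiplier. Commutators with uniform spin rotations give the same hop with any initial and final spin.

Now take a box of at least two sites, containing $M$ modes $m=(x,\sigma)$. Its single-bond hops generate $\mathfrak{sl}_M$. The sectors with $0,1,\dots,M-1$ atoms in the box are pairwise inequivalent irreducible representations of this algebra. By the density theorem for semisimple modules, polynomials in the hops realize arbitrary and independent operators on these sectors. The box is never full after $c_m$ has acted. Hence, for every number-conserving $B$ in the box, $Bc_m=B'c_m$ for some multiplier $B'$. Every $O$ is a sum of such terms, so every $O$ is accessible.

Normal ordering writes any target as a finite sum of terms $\sum_x(c_m^\dagger O)_x$. Equation~(\ref{eq:return}) supplies each of them through a commutator that conserves the population of $\ket{a}$. The Hermitian part of the sum of these commutators is the operator $Z$ in Eq.~(\ref{eq:Z}).

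Simple targets need few commutators. For example, Eqs.~(\ref{eq:return}) and (\ref{eq:r3}) give
\begin{multline}
\Big[\sum_xc^\dagger_{x+r,\sigma}a_x,\Big[H_U,\sum_ya_y^\dagger c_{y\uparrow}\Big]\Big]P\\
=(U_\downarrow-U)\sum_xc^\dagger_{x+r,\sigma}n_{x\downarrow}c_{x\uparrow}\,P .
\end{multline}
When $U_\downarrow\neq U$, this is a correlated spin-flip hop for $\sigma=\downarrow$ and a bond-charge term for $\sigma=\uparrow$.

None of the hypotheses can be dropped. Without interactions, the drive maps Slater determinants to Slater determinants, which an interacting target need not do. If $e^{i\phi_\mu}=1$, the motion of a lone atom along $e_\mu$ factors out of its propagator and cannot become entangled with its spin.

The third level is also necessary, even if local addressing is allowed. Any driven two-level Hubbard model has the form $\sum_{mm'}h_{mm'}(\tau)c_m^\dagger c_{m'}+U(\tau)\hat D$. A lone atom in an empty lattice evolves with the matrix $h$. A lone hole in a full lattice evolves with $-h^*$ plus a constant. Their propagators are complex conjugates up to a phase, so their transition probabilities agree for every waveform. In Hirsch's model, the hopping amplitude for spin $\sigma$ is $t-X(n_{x\bar\sigma}+n_{y\bar\sigma})$, where $\bar\sigma$ is the opposite spin. This equals $t$ for the atom and $t-2X$ for the hole. When $|t-2X|\neq|t|$, no two-level waveform reproduces both. The particle-hole asymmetry on which hole superconductivity rests thus requires either the third level or terms outside the Hubbard model, such as those observed in Ref.~\cite{Jurgensen}.

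Finally, we determine how far vacancies limit doublon generation. Let each site independently hold one $\ket{\uparrow}$ atom with probability $p>0$ and be empty otherwise. The CSFT signal in Ref.~\cite{Xu} followed the probability that neighboring sites are occupied, which gives a paired fraction proportional to $p$. We call a doublon density $D$ \emph{attainable} if, for every $\epsilon>0$, some waveform leaves at least $D-\epsilon$ doublons and at most $\epsilon$ shelved atoms per site on all large lattices. Define
\begin{align}
S_0(p)&=-p\ln p-(1-p)\ln(1-p),\\
S(D)&=-D\ln D-(p-2D)\ln\frac{p-2D}{2}\nonumber\\
&\quad-(1-p+D)\ln(1-p+D).
\end{align}

\textit{Under the hypotheses of the main result, the largest attainable density is}
\begin{equation}
D_{\max}=\max\{D\leq p/2:\ S(D)\geq S_0(p)\}.
\label{eq:yield}
\end{equation}

The upper bound is an entropy argument, of the kind familiar from molecule association \cite{Williams}. The drive conserves the entropy $L^dS_0(p)$. This cannot exceed the Shannon entropy of a measurement of all occupations, which by subadditivity and translation invariance is at most $L^d$ times that of one site. As the shelved population tends to zero, a site with doublon probability $D$ is singly occupied with probability $p-2D$ and empty with probability $1-p+D$. Its entropy is then at most $S(D)$. In the Supplemental Material we construct targets that approach this bound.

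Complete pairing means $D=p/2$, where $S(D)=S_0(p/2)$. The inequality $S_0(p/2)\geq S_0(p)$ holds exactly when
\begin{equation}
p\geq 2/3 .
\end{equation}
Vacancies therefore cost nothing in yield until they occupy a third of the lattice. For a dilute gas, setting $D=\delta p$ gives
\begin{multline}
\frac{S(D)-S_0(p)}{p}=-\delta\ln\frac1p-\delta\ln\delta-\delta\\
-(1-2\delta)\ln\frac{1-2\delta}{2}+O(p).
\end{multline}
The optimal paired fraction is thus $2D_{\max}/p\simeq2/\log_2(1/p)$ as $p\to0$. The linear suppression of CSFT is replaced by a logarithmic one.

In conclusion, Raman beams, an adjustable tunneling amplitude, and one empty level suffice to realize every uniform Hamiltonian of a two-component Fermi lattice gas, at a cost that does not grow with the system. Three levels is the smallest number for which this is possible. These results concern the ideal model of Eq.~(\ref{eq:H}), which omits the trap, higher bands, photon scattering, and inelastic collisions. We have not optimized the constant $C$, and it may be very large for complicated targets, including those that approach Eq.~(\ref{eq:yield}). The bond-charge model needs only double commutators when the interaction energies differ, and is a natural first case for pulse optimization and experiment.

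\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{Supplemental Material}

We first turn a Hermitian $Z\in\mathfrak g$ into a waveform. Commutator product formulas \cite{Childs} and higher-order pulse design \cite{Chen} are established tools. Here the controls are bounded, $H_U$ cannot be switched off or reversed, and the error must be independent of $L$. We handle this with the nilpotent approximation of control theory \cite{Sussmann,HHL}. Below, $C$ denotes constants that do not depend on $L$, $T$, $\epsilon$, or $A$. Observables have even fermion parity.

\subsection*{A closed pulse cycle}

Set $t_\mu=0$, so that all sites evolve identically and independently. On a site with $n$ atoms, write the interaction as $\bar U n(n-1)/2+h'$, with $\bar U=(U+U_\uparrow+U_\downarrow)/3$. The operator $h'$ is traceless and acts only in the three-dimensional sector $n=2$. The first term commutes with $h'$ and with the controls, and it generates a periodic evolution.

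The controls generate $\mathfrak{su}(3)$. If $h'\neq0$, their commutators with the interaction also generate all traceless operators in the sector $n=2$. The single-site Lie algebra is therefore $\mathfrak{su}(3)$ or $\mathfrak{su}(3)\oplus\mathfrak{su}(3)$, together with the periodic central term if $\bar U\neq0$. In every case the corresponding group is compact.

On a compact connected Lie group, a right-invariant system whose drift and controls generate the Lie algebra can be steered between any two elements by piecewise-constant controls of any prescribed size \cite{JS}. In particular, every uniform spin rotation can be performed exactly. We can also wait for one unit of time and then steer the propagator back to the identity, using at most half of the allowed amplitudes. We fix such a cycle, with duration $T_0$ and propagator $R_0(\tau)$, so that $R_0(0)=R_0(T_0)=1$.

Let the $G_j$ be $H_U$ and the Hermitian operators that multiply the real and imaginary parts of the controls in Eq.~(\ref{eq:H}). We perturb the cycle by $\lambda\sum_jf_j(\tau)G_j$, with real piecewise-constant $f_j$. For small $\lambda$ this is an allowed waveform. The term $\lambda fH_U$ requires no change in the interaction: we stretch each time interval by $1+\lambda f$ and divide the controls by the same factor. The propagator of the perturbed cycle is exactly
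\begin{equation}
\mathcal T\exp\Big[-i\lambda\int_0^{T_0}v(\tau)\,d\tau\Big],\qquad
v(\tau)=\sum_jf_j(\tau)R_0^\dagger(\tau)G_jR_0(\tau).
\end{equation}

Let $\mathcal V$ be the real span of all the operators $R_0^\dagger(\tau)G_jR_0(\tau)$. These are uniform Hamiltonians of at most nearest-neighbor range, so $\mathcal V$ is finite dimensional and independent of $L$. It contains every $G_j$. The possible integrals $\int v\,d\tau$ form a linear subspace of $\mathcal V$. Short pulses $f_j$ show that this subspace is dense, so it equals $\mathcal V$.

\subsection*{Sequences of arbitrary order}

A finite string of perturbed cycles with a common $\lambda$ has a Magnus expansion $\exp(\sum_n\lambda^nY_n)$. We regard $Y_n$ as an element of degree $n$ in the free real Lie algebra on $-i\mathcal V$, which makes no reference to $L$. We claim that, for every $k$, the terms $Y_1,\dots,Y_k$ can be prescribed arbitrarily.

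Discard all degrees above $k$. The elements $\exp(Y_1+\dots+Y_k)$ produced by strings form a semigroup $\Sigma_k$ in the resulting nilpotent group. Rescaling the $f_j$ shows that $\Sigma_k$ is invariant under $Y_n\to b^nY_n$ for $b>0$. The case $k=1$ of the claim was proved above.

Assume the claim for $k-1$. Elements of degree $k$ are central, so those whose exponentials lie in $\Sigma_k$ form a convex cone $\Gamma$. Take $X$ of degree one and $Y$ of degree $k-1$. By the induction hypothesis, $\Sigma_k$ contains elements $g_\pm$ and $g'_\pm$ that equal $e^{\pm X}$ and $e^{\pm Y}$ up to central factors of degree $k$. For every positive integer $q$,
\begin{equation}
(g_+)^q(g'_+)^q(g_-)^q(g'_-)^q=\exp\big(q^2[X,Y]+qz\big),
\end{equation}
with a fixed $z$ of degree $k$. Dividing the exponent by $q^2$ shows that $[X,Y]$ lies in the closure of $\Gamma$. So does $-[X,Y]$, and these commutators span the space of degree $k$. A dense convex subset of a finite-dimensional vector space is the whole space. Hence $\Gamma$ contains every element of degree $k$, and we can correct $Y_k$ at will without changing the lower terms. This proves the claim.

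Since $Z$ is Hermitian, we can write $Z=\sum_{j=1}^mZ_j$, where $-iZ_j$ is a real Lie polynomial of degree $j$ in $-i\mathcal V$. Fix an integer $\kappa\geq(d+1)/\eta$. Suzuki's formulas \cite{Suzuki} give a finite product of factors $e^{-ibsZ_j}$, with fixed real coefficients $b$, that equals $e^{-isZ}+O(s^{\kappa+1})$. We replace each factor by a string with Magnus exponent $-ib\lambda^jZ_j+O(\lambda^{j(\kappa+1)})$, and set $\lambda=s^{1/j}$.

For all small $s>0$, the result is an allowed waveform whose duration is bounded independently of $s$. Its propagator has the form
\begin{equation}
R=e^{-isZ}E(u),\qquad E(u)=1+O(u^N),\qquad u=s^{1/m!},\quad N=m!\,(\kappa+1),
\label{eq:step}
\end{equation}
where the estimate so far means only that the lower Taylor coefficients in $u$ vanish.

\subsection*{Error and duration}

We now make Eq.~(\ref{eq:step}) uniform in $L$. The operator $E(u)=e^{isZ}R$ is a time-ordered exponential over a fixed interval. Its generator at each instant is a uniform Hamiltonian of bounded range and strength, multiplied by a positive integer power of $u$. Expand $F=i(\partial_uE)E^\dagger$ in time-ordered integrals of nested commutators.

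In a nested commutator of local terms, each new term must overlap one of the earlier ones. An $n$-fold commutator of the generators is therefore a sum of translates of an operator with diameter at most $C(n+1)$ and norm at most $C^{n+1}n!$. The time ordering supplies a factor $1/n!$. Collecting powers of $u$ gives $F=\sum_nu^nF_n$, where $F_n$ is a sum of translates of an operator with diameter at most $C(n+1)$ and norm at most $C^{n+1}$. By Eq.~(\ref{eq:step}), $F_n=0$ for $n<N-1$.

Let $A(\tau)=e^{iZ\tau}Ae^{-iZ\tau}$. Because $Z$ is uniform, the fermionic Lieb-Robinson bound \cite{NSY} gives
\begin{equation}
\|[B,A(\tau)]\|\leq C\,n_B\|A\|\|B\|\,e^{C\tau-\rho}
\end{equation}
for an even operator $B$ on $n_B$ sites at a distance $\rho>0$ from the support of $A$. We use this for the distant terms of $F_n$. For the at most $Cn_A(1+n+\tau)^d$ remaining terms we use $\|[B,A(\tau)]\|\leq2\|A\|\|B\|$. For $0\leq\tau\leq T$ and $T\geq1$, this yields $\|[F_n,A(\tau)]\|\leq C^{n+1}T^dn_A\|A\|$. For small $u$, it follows that
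\begin{equation}
\|E^\dagger A(\tau)E-A(\tau)\|\leq\int_0^u\|[F(u'),A(\tau)]\|\,du'\leq Cs^{\kappa+1}T^dn_A\|A\|.
\end{equation}

Repeat the waveform $\nu$ times, with $s=T/\nu$. A telescoping sum gives
\begin{equation}
\|(R^\dagger)^\nu AR^\nu-A(T)\|\leq\sum_{l=1}^\nu\|E^\dagger A(ls)E-A(ls)\|\leq Cs^\kappa T^{d+1}n_A\|A\|.
\end{equation}
The right side is at most $\epsilon n_A\|A\|$ for $\nu=\lceil C'T(T^{d+1}/\epsilon)^{1/\kappa}\rceil$ with a large constant $C'$. This choice also makes $s$ as small as was required above. The duration is at most a constant times $\nu$, and $\kappa\geq(d+1)/\eta$ gives Eq.~(\ref{eq:time}). Equation~(\ref{eq:Z}) implies $e^{-iZT}P=e^{-iH_*T}P$, which gives Eq.~(\ref{eq:error}) and completes the proof of the main result.

\subsection*{Attaining the doublon bound}

We construct a target that reversibly rewrites typical blocks of atoms as blocks with many doublons. A uniform Hamiltonian has no fixed block boundaries, so we locate the blocks using rare patterns in the gas, following the marker method of ergodic theory \cite{Keane}.

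The function $S(D)$ is strictly concave, with maximum $2S_0(p/2)>S_0(p)$ at $D=p^2/4$. Fix any $D$ with $p^2/4<D<D_{\max}$, so that $S(D)>S_0(p)$. First rotate all spins so that each atom is in $\ket{\downarrow}$ with a small probability $\gamma>0$. In the occupation basis the sites are then independent, with letters $0,\uparrow,\downarrow$ of probabilities $1-p$, $p(1-\gamma)$, and $p\gamma$. We choose $\gamma$ small enough that their Shannon entropy satisfies
\begin{equation}
S_\gamma=S_0(p)+pS_0(\gamma)<S(D).
\label{eq:room}
\end{equation}

Consider words of $\ell$ consecutive sites along one lattice axis. Let $\mathcal U$ contain the words of nonzero probability whose letter frequencies are within $\ell^{-1/3}$ of their means, and whose first and last letters are not $\downarrow$. By Chebyshev's inequality, $\mathcal U$ has probability at least $1-3\gamma$ for large $\ell$. By Stirling's formula, it has at most $e^{\ell[S_\gamma+o(1)]}$ elements.

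For each atom number that occurs in $\mathcal U$, there are $e^{\ell[S(D)+o(1)]}$ words with that atom number and exactly $\lceil D\ell\rceil$ doublons, two of which are at the ends. By Eq.~(\ref{eq:room}), for large $\ell$ we can assign a different such word $\bar w$ to each $w\in\mathcal U$ while conserving the atom number. No $\bar w$ lies in $\mathcal U$, whose words have no doublons.

Call a site a \emph{marker} if it and the $\ell-1$ preceding sites each hold a single $\ket{\downarrow}$ atom. Let $\Pi_x$ project onto configurations in which the nearest marker before $x$ is at a distance $1+j\ell$, with $0\leq j<\Lambda$. This projector involves only the $\Lambda\ell$ sites before $x$. Our target is the uniform Hamiltonian
\begin{equation}
H_*=\sum_x\Pi_x\sum_{w\in\mathcal U}\big(\ket{\bar w}\bra{w}+\text{h.c.}\big)_{[x,x+\ell)} .
\label{eq:code}
\end{equation}

Neither $w$ nor $\bar w$ has the letter $\downarrow$ at an end. A run of $\ell$ such letters therefore cannot meet a block that holds one of these words. Hence $H_*$ conserves the set of markers, and acts only on blocks that have $\Pi_x=1$ and contain no marker.

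For a fixed set of markers, these blocks are disjoint. If two of them overlapped, they would have the same nearest preceding marker, and their starting points would differ by a multiple of $\ell$. The evolution thus factorizes over the blocks. After a time $\pi/2$ it exchanges $w$ and $\bar w$ in each one, up to a phase. This permutes the occupation basis, so the final doublon density depends only on the initial occupation probabilities.

On an infinite line, let $P_g$ be the probability that the nearest marker before $x$ is at distance $g\geq1$. By translation invariance, $P_g$ is the probability of a marker at a given site followed by $g-1$ sites that are not markers. It is therefore nonincreasing in $g$, and $\sum_gP_g=1$. It follows that $\sum_{j\geq0}P_{1+j\ell}\geq1/\ell$. For a sufficiently large finite $\Lambda$, we obtain $\langle\Pi_x\rangle\geq(1-\gamma)/\ell$ on all large lattices.

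The value of $\Pi_x$ is independent of the word in $[x,x+\ell)$, and each rewritten block has at least $D\ell$ doublons. The final doublon density is therefore at least $(1-\gamma)(1-3\gamma)D$. By the main result, an allowed waveform reproduces this density to any accuracy while leaving an arbitrarily small population in $\ket{a}$. Taking $\gamma\to0$ and then $D\to D_{\max}$ proves Eq.~(\ref{eq:yield}).

\end{document}
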